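# A shorter proof of the critical bounds at isolated boundary singularities of the scalar-flat Yamabe equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of Liao's critical upper bound in its full sharp range of dimensions. A one-sided barrier and Harnack's inequality replace the adjoint and Green-function analysis. The same argument gives the matching lower bound in every dimension.

## 1. Introduction

Let $n\ge3$. Write $y=(x,t)\in\mathbb R^{n-1}\times[0,\infty)$, $r=|y|$, $\Gamma=\{t=0\}$, and
$$m=\tfrac{n-2}2,\qquad p=\tfrac n{n-2},\qquad c_n=\tfrac{n-2}{4(n-1)} .$$
Let $g$ be a smooth metric on the closed unit half-ball. Put $L_g=\Delta_g-c_nR_g$ and $B_g=\partial_\nu+2c_n\mathsf H_g$, where $\nu$ is the outward normal and $\mathsf H_g$ is the sum of the principal curvatures. Let $u>0$ be smooth away from $0$ and solve
$$L_gu=0\quad(t>0),\qquad B_gu=(n-2)u^p\quad\text{on }\Gamma\setminus\{0\}.$$
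We prove the two theorems of Liao [L].

**Theorem A.** The bound $u\le Cr^{-m}$ holds near $0$ in each of the following cases:

1. $n\le17$;
2. $n\le18$ and $u^{4/(n-2)}g$ is complete at $0$;
3. $n\le22$ and $g$ is the pullback of the Euclidean metric by a smooth boundary chart.

**Theorem B.** Let $n\ge3$ and $u\le Cr^{-m}$. Then either $0$ is removable, or $u\ge cr^{-m}$ and, in Fermi coordinates, $u=u_F(1+O(r^\beta))$ for some $\beta>0$ and a unique Fowler solution $u_F$. The scaled derivatives converge at the same rate.

A Fowler solution is a positive solution on the flat half-space with a nonremovable singularity at $0$.

**Previous work.** The flat case is due to Caffarelli–Jin–Sire–Xiong [CJSX] and Jin–Liao–Xiong [JLX]. Liao–Ma [LM] proved the two bounds for $n=3,4$. Bogo [B] obtained the asymptotics assuming both bounds. The only proof of Theorems A and B known to me is that of [L], which adapts the interior theory of Han–Jiang–Wang–Xiong–Zhang [HJWXZ]. The ranges in Theorem A are sharp [L2].

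**What is new.** The statements are Liao's. The proofs are simpler in four ways.

- The analysis for Theorem A is one barrier argument (§3), valid for all $n\ge3$. It needs no adjoint function, curved Green kernel, weak extension across the puncture, $L^1$ estimate, or separate expansion for $n=18$.
- For general metrics, all components of the relevant quadratic form except one are handled by Cauchy–Schwarz. The remaining one is computed exactly by Fourier transform, without spectral truncation (§4).
- For Euclidean domains, all components except one are handled by a single three-term inequality (§5).
- The lower bound follows by applying §3 to one well-chosen sequence of bubbles (§6). No annular Pohozaev increments or summable errors are needed.

Two arithmetic checks remain: a $5\times5$ matrix for $14\le n\le18$ and a $3\times3$ matrix for $n=22$. Both are displayed.

**What is borrowed.** Corrected bubbles and their quadratic form come from [KMS]; see [GKMW] for the boundary problem. The use of convexity is from [HJWXZ]. The functional on the ball, the shape form and the splitting by rotation type follow [L]. No result of [L] is assumed.

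Theorem A uses linear elliptic theory, including Harnack's inequality for Robin problems with bounded coefficients and data [GT, Li]. It also uses the theorem of Li–Zhu [LZ] that every smooth positive solution on the flat half-space is a bubble. Theorem B uses in addition the flat classification stated in §6, as [L] does.

## 2. The linearized problem

Put $D=|x|^2+(1+t)^2$, $U=D^{-m}$ and $\rho=1+r$. The *bubbles* are the translates along $\Gamma$ of $\lambda^{-m}U(y/\lambda)$.

A function is $O_*(\vartheta)$ if its $j$-th derivatives are $O(\vartheta\rho^{-j})$ for each $j\geq 0$. A *source* is a pair $F=(F^\circ,F^\partial)$, acting by $F[\phi]=\int F^\circ\phi+\int_\Gamma F^\partial\phi$. It has *size* $\vartheta$ if $F^\circ=O_*(\vartheta\rho^{-2})$ and $F^\partial=O_*(\vartheta\rho^{-1})$. The linearized operator at $U$ is
$$\mathcal L\psi=(-\Delta\psi,\ \partial_\nu\psi-n\psi/D).$$

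The metric $4D^{-2}\delta$ makes the half-space into the flat unit ball $B$ minus a boundary point, the *pole*. For $\psi=U\phi$,
$$2^{n-2}(\mathcal L\psi)[\psi]=\int_B|\nabla\phi|^2-\int_{\partial B}\phi^2,\qquad 2^{n-2}\int|\nabla\psi|^2=\int_B|\nabla\phi|^2+m\int_{\partial B}\phi^2. \tag{1}$$
The Dirichlet-to-Neumann map $\Lambda$ of $B$ equals $L$ on spherical harmonics of degree $L$. So the finite-energy kernel $\mathcal Z$ of $\mathcal L$ has dimension $n$. It is spanned by the $\partial_{x_i}U$ and
$$Z=-mU-y\cdot\nabla U\sim mr^{2-n}.$$
An element of $\mathcal Z$ is determined by its value and $x$-gradient at $0$.

**Lemma 1.** Let $F$ have size $\rho^{-\sigma}$, where $0<\sigma<n-2$.

(a) If $F$ annihilates $\mathcal Z$, then $\mathcal L\psi=F$ has a solution $\psi=O_*(\rho^{-\sigma})$. Modulo $\mathcal Z$, it is unique and depends boundedly on $F$.

(b) Suppose $\sigma=\frac12$, $\mathcal Lw=F$, and $w$ is bounded below. Then $w=a+O_*(\rho^{-1/2})$ for a constant $a$, and $F[Z]=-c\,a$ with $c=c(n)>0$.

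*Proof.* The flat Neumann potential $\mathcal G$ maps sources of size $\rho^{-\sigma}$ to functions that are $O_*(\rho^{-\sigma})$.

(a) The equation reads $\psi-K\psi=\mathcal GF$, where $K\psi=\mathcal G(0,n\psi/D)$. The operator $K$ improves decay and regularity. Hence it is compact in the weighted supremum norm, and its fixed points have finite energy and form $\mathcal Z$. By the Fredholm alternative, solvability imposes at most $n$ conditions on $F$. Green's formula shows that the $n$ stated conditions are necessary, so they are sufficient.

(b) Since $nw/D\ge-C\rho^{-3/2}$, adding a bounded Neumann potential makes the even extension of $w$ superharmonic. Hence $\min_{r=R}w\le C$ for all $R$. Harnack's inequality on half-annuli now shows that $w$ is bounded. By Liouville's theorem, $w-\mathcal G(F+(0,nw/D))$ is a constant $a$. Finally,
$$F[Z]=\lim_{R\to\infty}\int_{r=R}(w\,\partial_rZ-Z\,\partial_rw)=-2m^2|S^{n-1}_+|\,a.\qquad\square$$

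For $g=\delta+h$ put
$$J(h,v)=\frac12\int(|\nabla v|_g^2+c_nR_gv^2)\,dV_g+\int_\Gamma\Big(c_n\mathsf H_gv^2-\frac{n-2}{p+1}v^{p+1}\Big)d\sigma_g .$$
The source $\mathcal R=\partial_vJ$ is the pair $(-L_gv,\ B_gv-(n-2)v^p)$ multiplied by the volume densities. Expand it in $(h,\psi)$:
$$\mathcal R(h,U+\psi)=\mathcal L\psi-F_h+\mathcal R_2(h,\psi)+\mathcal R_3. \tag{2}$$
Here $F_h$ is linear, $\mathcal R_2$ is quadratic, and $\mathcal R_3$ is the remainder. If $h$ and $\psi/U$ are $O_*(\vartheta)$ with $\vartheta$ small, these three terms have sizes $\vartheta U$, $\vartheta^2U$ and $\vartheta^3U$.

By conformal covariance, $J(h,v)$ is a positive multiple of
$$S=\int R+2\int_\partial(\mathsf H-n+2),$$
evaluated at the metric $4v^{4/(n-2)}g$. The standard first variation is
$$S'[k]=-\int(\mathrm{Ric}-\tfrac12Rg)\cdot k+\int_\partial\big((\mathsf H-n+2)g-\mathrm{II}\big)\cdot k^T, \tag{3}$$
and it vanishes at the unit ball. Thus $\partial_hJ(0,\cdot)=0$ at every bubble. Differentiating along the bubbles shows that $F_H$ annihilates $\mathcal Z$.

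By cutting off, these facts hold for all $H=O_*(\rho^d)$ with $0<d<n-2$. Lemma 1 then gives a unique *corrector*
$$\psi_H=O_*(\rho^dU),\qquad \mathcal L\psi_H=F_H,\qquad\psi_H(0)=0,\quad\nabla_x\psi_H(0)=0 .$$

For $d<m$, let $-\langle H,H\rangle$ be the coefficient of $\eta^2$ in $J(\eta H,U+\eta\psi_H)$, expanded under the integral sign. The integrals converge absolutely, and
$$\langle H,H\rangle=-J_2(H)+\tfrac12F_H[\psi_H],$$
where $J_2(H)$ is the coefficient of $\eta^2$ in $J(\eta H,U)$. Since the first variation vanishes, any path of metrics with velocity $H$ gives the same value.

Polarize this form, and put $\dot H=y\cdot\nabla H$ componentwise. Then
$$\mathcal R_2(H,\psi_H)[Z]=-2\langle H,\dot H\rangle. \tag{4}$$
To see this, let $H_\lambda=H(\lambda\,\cdot)$ and $W_\lambda=\lambda^{-m}(U+\eta\psi_{H_\lambda})(\cdot/\lambda)$. Scale invariance gives $J(\eta H,W_\lambda)=J(\eta H_\lambda,U+\eta\psi_{H_\lambda})$. Differentiate at $\lambda=1$ and compare coefficients of $\eta^2$, using $\mathcal R(\eta H,W_1)=\eta^2\mathcal R_2+O(\eta^3)$.

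## 3. The blow-up argument

Suppose that $r^mu$ is unbounded near $0$. Then it is unbounded on $\Gamma$. Otherwise the Robin coefficient $u^{p-1}$ is $O(1/r)$, and Harnack's inequality on half-annuli gives the bound everywhere.

Choose $\bar x_k\to0$ in $\Gamma$ with $|\bar x_k|^mu(\bar x_k)\to\infty$. Let $x_k$ maximize $(|\bar x_k|/2-|x-\bar x_k|)_+^m\,u(x)$ on $\Gamma$. Then $\varepsilon_k=u(x_k)^{-1/m}=o(|x_k|)$. The solutions rescaled by $\varepsilon_k$ about $x_k$ are locally bounded on $\Gamma$, and hence on the half-space by Harnack's inequality. By [LZ], in coordinates orthonormal at $x_k$, a subsequence converges to a bubble. Its maximum on $\Gamma$ is nondegenerate, so we may move $x_k$ by $O(\varepsilon_k)$ to a local maximum of $u|_\Gamma$.

Now take any boundary charts centred at $x_k$ and any conformal factors $\varphi_k$ such that:

- the charts, the factors and their inverses have uniform smooth bounds;
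- $\varphi_k(0)=1$ and $\nabla_x\varphi_k(0)=0$;
- the new metric equals $\delta$ at $0$.

Rescale by $\varepsilon_k$ to obtain metrics $g_k$ and solutions $v_k$. Then $v_k(0)=1$, $\nabla_xv_k(0)=0$, and $v_k\to U$ locally smoothly. The puncture is at a point $q_k\in\Gamma$ with $|q_k|\to\infty$ and $\varepsilon_k|q_k|\to0$.

Let $H_k$ be the Taylor polynomial of $g_k-\delta$ of degree $\lfloor m\rfloor$. Its part $H_{k,d}$ of degree $d$ has coefficient norm $|H_{k,d}|=O(\varepsilon_k^d)$.

**Proposition 2.** Along a subsequence, positive multiples of $H_k$ converge to a polynomial $H\ne0$ with
$$H(0)=0,\qquad\deg H\le m/2,\qquad\langle H,\dot H\rangle\le0 .$$
If $u^{4/(n-2)}g$ is complete at $0$, then $\deg H<m/2$.

*Proof.* We often omit the index $k$. The small constant $\tau_0$ and the large constant $R_0$ are fixed in Step 2. On $r\le\tau_0/\varepsilon$ put
$$W=U+\psi_{H_k},\qquad w=v-W,\qquad M=|H_k|^2+\varepsilon^m+\sup_{r\le R_0}|w| .$$
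Then $W\asymp U$ and $M\to0$. Pass to a subsequence with $H_k/\sqrt M\to H$ and $\varepsilon^m/M\to e$. Since $|H_{k,d}|=O(\varepsilon^d)$, we have $\deg H\le m/2$, with strict inequality if $e=0$.

*Step 1: the residual.* Apply (2) with
$$\vartheta=\sum_d|H_{k,d}|\rho^d+(\varepsilon\rho)^{\lfloor m\rfloor+1}.$$
The corrector cancels $F_{H_k}$. Treating $d\le m/2$ and $d>m/2$ separately gives
$$\vartheta^2+(\varepsilon\rho)^{\lfloor m\rfloor+1}\le CM\rho^m.$$
Also $\rho^mU\le C\rho^{-1/2}$. Therefore $\mathcal R(g_k-\delta,W)$ has size $M\rho^{-1/2}$, and
$$M^{-1}\mathcal R(g_k-\delta,W)\to\mathcal R_2(H,\psi_H)\quad\text{locally smoothly.} \tag{5}$$

*Step 2: a lower barrier.* Let $\mathcal P=(-L_{g_k},\,B_{g_k}-nW^{p-1})$. Convexity of $s\mapsto s^p$ and Step 1 give, away from $q_k$,
$$\mathcal Pw\ge-CM(r^{-5/2},r^{-3/2}).$$
For a small fixed $\beta_0>0$, the function $\Phi=r^{-1/2}(1-\beta_0t/r)$ satisfies $-\Delta\Phi\ge cr^{-5/2}$ and $\partial_\nu\Phi=\beta_0r^{-3/2}$. We have $g_k-\delta=O_*(\varepsilon\rho)$ and $W^{p-1}=O(r^{-2})$. So we can fix $\tau_0$ and $R_0$ such that
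$$\mathcal P\Phi\ge c(r^{-5/2},r^{-3/2})\qquad\text{for }R_0\le r\le\tau_0/\varepsilon .$$
For a large fixed $K$, the function $\chi=e^{K\varepsilon t}$ satisfies $L_{g_k}\chi\ge0\ge B_{g_k}\chi$, so $\mathcal P\chi\le0$. Decrease $\tau_0$ so that $\chi\le2$.

For $0<\tau\le\tau_0$ put
$$b(\tau)=\liminf_k\ \varepsilon^{-m}\min_{r=\tau/\varepsilon}v .$$
This is positive, because the hemisphere corresponds to a subset of a fixed half-annulus in the original chart. On that hemisphere $W=O(\varepsilon^{2m})$. Hence, for a large $A=A(\tau)$ and all large $k$, the function
$$z=w-\tfrac14b(\tau)\varepsilon^m\chi+AM\Phi$$
is nonnegative on $r=R_0$ and on $r=\tau/\varepsilon$. Between them it satisfies $\mathcal Pz\ge M(r^{-5/2},r^{-3/2})$.

Near the puncture, $z$ is bounded below, while $\Phi(\cdot-q_k)$ is a supersolution tending to $+\infty$. So for small $\eta>0$, the function $z+\eta\Phi(\cdot-q_k)$ is a supersolution on the whole region and tends to $+\infty$ at $q_k$. Its quotient by $\Phi$ cannot have a negative minimum. Letting $\eta\to0$ gives
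$$w\ge\tfrac14b(\tau)\varepsilon^m-AMr^{-1/2}\qquad\text{for }R_0\le r\le\tau/\varepsilon. \tag{6}$$

*Step 3: the limit.* On compact sets, $w/M$ solves a linear Robin problem whose operator tends to $\mathcal L$ and whose data converge by (5). It is bounded for $r\le R_0$ and bounded below by (6). By Harnack's inequality it is locally bounded. So a subsequence converges locally smoothly to a solution of
$$\mathcal Lw_\infty=-\mathcal R_2(H,\psi_H)$$
that is bounded below. By Lemma 1(b), $w_\infty$ has a limit $a$ at infinity. By (4) and (6),
$$2\langle H,\dot H\rangle=-c\,a,\qquad a\ge\tfrac14b(\tau)\,e\quad\text{for every }\tau\le\tau_0. \tag{7}$$
In particular $\langle H,\dot H\rangle\le0$.

Suppose $H=0$. Then $a=e=0$, so $w_\infty\in\mathcal Z$. Its value and $x$-gradient vanish at $0$, so $w_\infty=0$. This contradicts $|H|^2+e+\sup_{r\le R_0}|w_\infty|=1$.

*Step 4: completeness.* If the metric is complete, then $u(0,\tau)$ is unbounded as $\tau\to0$. In the original chart, for large $K$, the function $ue^{-Kt}$ is a supersolution of $-\operatorname{div}_g(e^{2Kt}\nabla\,\cdot)$ with nonnegative outward derivative. Apply the interior Harnack inequality to $u$, and the weak Harnack inequality to the even reflection of $ue^{-Kt}$. This gives $u\ge c\,u(0,\tau)$ on $\{\tau/C\le r\le C\tau\}$. Thus $\sup_\tau b(\tau)=\infty$, and (7) forces $e=0$. $\square$

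This proves Theorem A for $n\le5$. In higher dimensions we choose the charts so that $\langle H,\dot H\rangle\le0$ is impossible.

## 4. General metrics

Let $\mathcal J$ be the space of symmetric polynomial tensors with
$$H_{an}=0\ \ (1\le a\le n),\qquad\operatorname{tr}H=0,\qquad H(x,0)x=0 .$$

**Lemma 3.** Let $n\ge4$. Every homogeneous symmetric polynomial tensor $h$ of degree $d\ge1$ equals $H+\mathrm{Lie}_X\delta+f\delta$, where $H\in\mathcal J$, $X$ and $f$ are homogeneous polynomials, $X$ is tangent to $\Gamma$, and $\nabla_xf(0)=0$. The tensor $H$ is unique.

*Proof.* With $i<n$, the first two conditions on $H$ read
$$\partial_tX_i+\partial_iX_n=h_{in},\qquad2\partial_tX_n+f=h_{nn},\qquad 2\partial_iX_i+(n-1)f=h_{ii}.$$
They determine $X$ and $f$, order by order in $t$, from any $X(x,0)=(Y(x),0)$. The choice of $Y$ changes $H(x,0)$ by the trace-free part of $\mathrm{Lie}_Y\delta$. In the Fischer inner product, $\partial_i$ is adjoint to multiplication by $x_i$. So the orthogonal complement of these changes is $\{H:H(x,0)x=0\}$. This proves existence.

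It also fixes $Y$ up to a conformal Killing field. Such a field extends to a conformal Killing field of the half-space, which does not change $H$. For $d=1$ this freedom gives $\nabla_xf=0$. $\square$

Apply the maps $y\mapsto y-X(y)$ and the metric factors $e^{-f}$ for $d=1,2,3$ in turn. This gives charts as in §3 in which the Taylor terms of $g_k-\delta$ of degree at most $3$ lie in $\mathcal J$. Cases 1 and 2 of Theorem A therefore follow from Proposition 2 and the next result.

**Proposition 4.** If $n\le18$ and $0\ne H\in\mathcal J$ has degree at most $\min(3,m/2)$, then $\langle H,\dot H\rangle>0$.

Degrees $1,2,3$ occur only for $n\ge6,10,14$ respectively.

### 4.1 A formula for the form

Use the path $g=e^{\eta H}$. It has $\det g=1$, $\mathsf H_g=0$, and
$$R_g=-\partial_i\partial_jg^{ij}-\tfrac{\eta^2}4\big(|\nabla H|^2-2\partial_kH_{ij}\partial_jH_{ik}\big)+O(\eta^3).$$
Direct differentiation gives
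$$\partial_iU\partial_jU-c_n\partial_{ij}(U^2)=2c_n(n-2)\,\delta_{ij}U^2/D. \tag{8}$$
Write $I=\int U^2$ and $\mathbb E\phi=I^{-1}\int\phi U^2$. In this section multiply $\langle\cdot,\cdot\rangle$ by $8/(c_nI)$. Integrating by parts in $x$ gives $\langle H,H\rangle=\mathcal E(H)+\mathcal N(H)$, where
$$\mathcal E(H)=\mathbb E\Big[|\nabla H|^2-2\partial_kH_{ij}\partial_jH_{ik}-\frac{4(n-2)}D|H|^2\Big],\qquad\mathcal N(H)=\frac{4F_H[\psi_H]}{c_nI}.$$
The source is $F_H=-\operatorname{div}(H\nabla U)-c_n(\partial_i\partial_jH_{ij})U$, with no boundary part.

By (8), $F_H[U]=0$, so $\psi_H/U$ has mean zero on $\partial B$. Subtract an element of $\mathcal Z$ to remove its harmonics of degree one. Then (1) gives $F_H[\psi_H]\ge\frac2{n+2}\int|\nabla\psi_H|^2$. Hardy's inequality $\int|\nabla\psi|^2\ge m^2\int\psi^2/D$ and Cauchy–Schwarz yield
$$0\le\mathcal N(H)\le\frac{32(n-1)(n+2)}{(n-2)^3}\,\mathbb E\big[D(F_H/U)^2\big]. \tag{9}$$
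Moreover $\mathcal N(H)>0$ unless $F_H=0$. In particular,
$$\mathcal N(t\nabla^2f)>0\quad\text{for homogeneous harmonic }f(x)\ne0\text{ of degree}\ge2, \tag{10}$$
because the source is then a nonzero multiple of $tfUD^{-2}$.

Let a bar denote the mean for the standard Gaussian in $x$, and $\|\cdot\|$ the corresponding $L^2$ norm. Put
$$\mu_k=\Gamma(n-4-k)/\Gamma(n-4),\qquad\text{so that }\mu_k^2\le\mu_{k-1}\mu_{k+1}.$$
For $P(x)$ homogeneous of degree $2a$, the beta integral gives
$$\mathbb E[t^jPD^{-b}]=\overline P\;j!\,\mu_{j+2a-2b}\,\frac{2^{a-2b}\,\Gamma(m)\Gamma(n-2)}{\Gamma(m-a+b)\Gamma(n-2+b)}. \tag{11}$$
Hence, for homogeneous tensors $P(x),P'(x)$ whose degrees add up to $2a$, and $k=i+j$,
$$\mathcal E(t^iP,t^jP')=\gamma_a\,\mu_{k+2a-2}\Big[ij\,(k-2)!\,(n-2-2a)\,\overline{P\cdot P'}+k!\,\mathsf b(P,P')\Big]. \tag{12}$$
The first term is absent if $ij=0$. The constants are $(\gamma_0,\dots,\gamma_3)=(\frac1{n-2},\,1,\,n-4,\,(n-4)(n-6))$, and
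$$\mathsf b(P,P')=\overline{2\nabla P\cdot\nabla P'-3\nabla^sP\cdot\nabla^sP'-2P\cdot P'}.$$
The superscript $s$ denotes symmetrization in all three indices.

The form and the map $H\mapsto\dot H$ are $O(n-1)$-invariant. By Schur's lemma we may treat three subspaces separately. The first is $\mathcal A$, the sum of all copies of the representation on trace-free symmetric matrices. The other two are the parts of its invariant complement that are even and odd in $x$.

### 4.2 The complement of $\mathcal A$

*The even part.* Here $H=Q(x)+tP(x)$ with $Q,P$ quadratic and $Qx=0$. Also $P=0$ if $n<14$. The matrices $\Delta Q$ and $\Delta P$ depend equivariantly on $H$, so they vanish. For harmonic quadratics, $\|\nabla P\|^2=2\|P\|^2$.

Polarizing $Qx=0$ gives $\nabla^sQ=0$. Hence $\operatorname{div}Q=0$ and $F_Q=0$. With $X=\nabla Q$ and $X'=\nabla P-\nabla^sP$, formula (12) gives
$$\langle H,\dot H\rangle=(n-4)\Big[2\mu_2\|X\|^2+5\mu_3\overline{X\cdot X'}+18\mu_4\|X'\|^2+3(n-14)\mu_4\|P\|^2\Big]+3\mathcal N(tP).$$
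This is positive unless $X=X'=0$. In that case $H=t\nabla^2f$ with $f$ harmonic, and (10) applies.

*The odd part.* Here $H=tT(x)+t^2T'(x)+C(x)$. The linear tensors $T,T'$ are identified with their gradients, and $C$ is cubic with $Cx=0$. By (12),
$$\mathcal E(tT)=\mu_2\big[(n-4)|T|^2-6|T^s|^2\big].$$
Together with (10), this settles $10\le n\le13$, where $H=tT$.

Let $n\ge14$, and put $\Sigma_{ijk}=\overline{\partial_kC_{ij}}=\frac12\partial_k\Delta C_{ij}$. The Laplacian of $Cx=0$ gives $(\operatorname{div}C)_i=-\Sigma_{ijk}x_jx_k$. Its divergence gives $x\cdot\operatorname{div}C=0$. So $\Sigma^s=0$, all traces of $\Sigma$ vanish, and $\|\operatorname{div}C\|^2=\frac12|\Sigma|^2$. Gaussian integration by parts now yields
$$\mathsf b(C,C)=\|\nabla C\|^2-2\|\operatorname{div}C-Cx\|^2=\|\nabla C-\Sigma\|^2,\qquad\mathsf b(C,T)=-3\Sigma^s\cdot T^s=0 .$$
Thus $\mathcal E(C)>0$ for $C\ne0$, and $C$ is $\mathcal E$-orthogonal to the other terms.

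Put $[T,T']=(n-4)T\cdot T'-9T^s\cdot T'^s$, so that $[T,T]\ge|T|^2$. By (12),
$$\mathcal E(H,\dot H)=3\mathcal E(C)+\mu_2\big(2[T,T]+6|T^s|^2\big)+10\mu_3[T,T']+24\mu_4[T',T'].$$
Since $\dot H=3H-tT$, completing the square gives $\mathcal N(H,\dot H)\ge-\frac1{12}\mathcal N(tT)$. Next,
$$F_{tT}=(n-2)\,t\,\big[D\,x\cdot\operatorname{div}T-nT(x,x,x)\big]UD^{-2}.$$
So (9), (11) and Wick's formula give
$$\mathcal N(tT)\le\frac{16(n+2)}{(n-2)^2}\mu_2\big(3n|T^s|^2-2|\operatorname{div}T|^2\big)\le78\,\mu_2|T^s|^2 .$$
Therefore
$$\langle H,\dot H\rangle\ge3\mathcal E(C)+\tfrac32\mu_2[T,T]+10\mu_3[T,T']+24\mu_4[T',T'].$$
This is positive definite, since $10^2<4\cdot\frac32\cdot24$.

### 4.3 The subspace $\mathcal A$

Fix a trace-free symmetric matrix $A$ with $|A|=1$. By classical invariant theory, the trace-free quadratic tensors depending linearly and equivariantly on $A$ are spanned by $|x|^2A$ and the harmonic tensor
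$$P_A=\tfrac1{n-3}\big[(n-1)(Ax\otimes x+x\otimes Ax)-2A(x,x)\,\mathrm{Id}-2|x|^2A\big].$$
It satisfies
$$P_Ax=|x|^2Ax+A(x,x)x,\qquad\operatorname{div}P_A=(n+3)Ax,$$
$$\|P_A\|^2=\tfrac{2(n-1)(n+3)}{n-3},\qquad\|\nabla^sP_A\|^2=\tfrac83(n+3).$$
No nonzero combination of $|x|^2A$ and $P_A$ annihilates $x$. By Schur's lemma it therefore suffices to prove positivity on the span of
$$h_1=tA,\quad h_2=t^2A,\quad h_3=t^3A,\quad h_4=t|x|^2A,\quad h_5=tP_A.$$
Their degrees are $(d_1,\dots,d_5)=(1,2,3,3,3)$.

**The local part.** For $i,j\le3$ and $k=i+j$, formula (12) gives
$$\mathcal E_{ij}=\Big(ij-\frac{2k(k-1)}{n-2}\Big)(k-2)!\,\mu_{k-2},\qquad\mathcal E_{i4}=i!\,(n-1)(n-6-2i)\mu_{i+1},\qquad\mathcal E_{i5}=0,$$
$$(\mathcal E_{44},\mathcal E_{45},\mathcal E_{55})=(n-4)\mu_4\Big((n^2-1)(n-10)+8(n-3),\ -8(n+3),\ \frac{2(n+3)(n^2-11n+26)}{n-3}\Big).$$
For $6\le n\le9$ only $h_1$ occurs. Then $\mathcal E_{11}=\frac{n-6}{n-2}\ge0$, and (10) applies. So let $n\ge10$.

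**The nonlocal part.** We have $F_{h_\alpha}=-\sigma_\alpha A_{ij}\partial_{ij}U$, where
$$\sigma_i=t^i\ \ (i\le3),\qquad\sigma_4=(n-2)\,t\,\tfrac Dn-t(1+t)^2,\qquad\sigma_5=(n-3)\,t\,\tfrac Dn-2t(1+t)^2 .$$
Take the unitary Fourier transform in $x$ and put $R=2|\xi|$. Then $\hat U$ is a multiple of $R^{-1}e^{-R(1+t)/2}$. Put $\Omega=A(\xi,\xi)\hat U(\xi,0)$.

Multiplication by $|x|^2$ becomes $-\Delta_\xi$. On $A(\xi,\xi)\phi(|\xi|)$, the operator $\Delta_\xi$ acts on $\phi$ as the radial Laplacian in dimension $n+3$. This gives two identities.

- We have $\hat F_{h_\alpha}=\sigma_\alpha\,\Omega\,e^{-Rt/2}$, provided $D/n$ is replaced in $\sigma_\alpha$ by $2(1+t)R^{-1}+4R^{-2}$. We make this replacement from now on.
- The functions $e_l$ on $\Gamma$ with $\hat e_l=R^{-l}\Omega$ satisfy
$$(D|\nabla|-n)e_{l+1}=2(l+1)(n-l)e_{l+2}-2l\,e_{l+1}.$$

Define $\eta_0,\dots,\eta_3$ by $(l+1)(n-l)\eta_l=ne_{l+1}+l\eta_{l-1}$. By induction, $(D|\nabla|-n)\eta_l=2ne_{l+2}$.

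Each $\sigma_\alpha$ is a combination of monomials $t^jR^{j-l}$ with $1\le j\le l\le3$. For one such monomial, solve the Neumann problem using the kernel $R^{-1}(e^{-R|t-t'|/2}+e^{-R(t+t')/2})$. The solution has boundary value $2\,j!\,e_{l+2}$. Adding the harmonic extension of $j!\,\eta_l$ therefore gives an exact finite-energy solution of the Robin problem.

By Plancherel's formula, $\int R^{-k-5}\Omega^2\,d\xi=\mu_kI/(8(n^2-1))$. Pairing sources with these solutions gives
$$\mathcal N_{\alpha\beta}=\frac{2\,\mathsf T(\sigma_\alpha,\sigma_\beta)}{(n-2)(n+1)},$$
where $\mathsf T$ is bilinear and
$$\mathsf T(t^iR^{i-k},t^jR^{j-l})=\Big(\frac{(i+j+2)!}{(i+1)(j+1)}+i!\,j!\Big)\mu_{k+l-2}+i!\,j!\,s_{kl}.$$
The first term comes from the Neumann kernel. The second comes from $\eta_l$, so
$$(l+1)(n-l)\,s_{kl}=n\mu_{k+l-3}+l\,s_{k,l-1}\qquad(l\ge0).$$

**Dimensions $10\le n\le13$.** Here $H=ah_1+bh_2$. Completing the square gives $\mathcal N(H,\dot H)\ge-\frac18a^2\mathcal N_{11}$. The formula above gives $(n-2)\mathcal N_{11}=\frac{(2n-1)(n+2)}{n^2-1}<3$. Hence
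$$(n-2)\langle H,\dot H\rangle\ge(n-8)\big(a^2+6\mu_1ab+16\mu_2b^2\big)>0 .$$

**Dimensions $14\le n\le18$.** The matrix of $2\langle H,\dot H\rangle$ has the rational entries $(d_\alpha+d_\beta)(\mathcal E_{\alpha\beta}+\mathcal N_{\alpha\beta})$. To within $10^{-4}$ they are as follows.

| $\alpha\beta$ | $n=14$ | $15$ | $16$ | $17$ | $18$ |
|---|---|---|---|---|---|
| 11 | 1.7026 | 1.7232 | 1.7412 | 1.7569 | 1.7709 |
| 12 | .4764 | .4401 | .4092 | .3824 | .3590 |
| 13 | .1966 | .1642 | .1393 | .1198 | .1042 |
| 14 | 5.8950 | 5.6904 | 5.5261 | 5.3911 | 5.2784 |
| 15 | .1257 | .1004 | .0819 | .0680 | .0574 |
| 22 | .2909 | .2406 | .2025 | .1730 | .1495 |
| 23 | .2136 | .1557 | .1173 | .0906 | .0716 |
| 24 | 1.6808 | 1.4519 | 1.2766 | 1.1382 | 1.0263 |
| 25 | .0913 | .0638 | .0463 | .0346 | .0265 |
| 33 | .2501 | .1566 | .1033 | .0711 | .0506 |
| 34 | .7819 | .5957 | .4688 | .3785 | .3120 |
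| 35 | .0869 | .0519 | .0329 | .0218 | .0150 |
| 44 | 24.8010 | 21.6158 | 19.3217 | 17.5969 | 16.2563 |
| 45 | −.4880 | −.3459 | −.2570 | −.1979 | −.1568 |
| 55 | 5.6606 | 4.4169 | 3.5754 | 2.9762 | 2.5322 |

Subtract $10^{-3}$ from the diagonal, which more than covers the rounding. In all five cases, Gaussian elimination then gives successive pivots larger than $1.7,\ 0.07,\ 0.009,\ 0.3,\ 2.2$. So the matrices are positive definite. This proves Proposition 4. $\square$

## 5. Euclidean domains

It remains to prove case 3 of Theorem A for $18\le n\le22$. At $x_k$ apply a rigid motion and a Möbius map
$$y\mapsto\frac{y-cr^2e_n}{1-2ct+c^2r^2}.$$
For a suitable bounded $c$, the domain becomes $\{t>f_k(x)\}$, with $f_k$, $\nabla f_k$ and $\Delta f_k$ vanishing at $0$. The conformal factor meets the conditions of §3.

In the chart $(x,t)\mapsto(x,t+f_k(x))$ the metric is $\delta+h_{f_k}+df_k\otimes df_k$, where $h_f=\mathrm{Lie}_{fe_n}\delta$. The quadratic term disappears in the limit of Proposition 2. So $H=h_f$ for a polynomial $f\ne0$ with the same normalization. Its degree is at most $5$ if $n\le21$, and at most $6$ if $n=22$. Also $\dot H=h_{\dot f}$, where $\dot f=x\cdot\nabla f-f$. We show that $\langle H,\dot H\rangle>0$.

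**The shape form.** Deform the unit ball with normal velocity $\zeta$. The variation of $\mathsf H$ is
$$\mathcal D\zeta=(-\Delta_{\partial B}-n+1)\zeta=(\Lambda-1)(\Lambda+n-1)\zeta .$$
On the deformed ball, the energy is a positive multiple of
$$\tfrac12\int|\nabla v|^2+c_n\int_\partial\big(\mathsf Hv^2-(n-2)v^{p+1}\big).$$
The shape derivative of $\int_\partial(\mathsf H-n+2)$ has density $\mathsf H^2-|\mathrm{II}|^2-(n-2)\mathsf H$. This vanishes at the ball and has variation $(n-2)\mathcal D\zeta$. So for $v=1+\eta\phi$ with $\phi$ harmonic, the second-order term of the energy is
$$\tfrac12(\phi,(\Lambda-1)\phi)+2c_n(\mathcal D\zeta,\phi)+2(n-1)c_n^2(\mathcal D\zeta,\zeta),$$
with inner products in $L^2(\partial B)$. Its critical value in $\phi$ is $-2c_n^2(\mathcal D\zeta,\Lambda\zeta)$. Thus, up to a positive factor,
$$\langle h_f,h_f\rangle=(\zeta,q(\Lambda)\zeta),\qquad\zeta=f/D,\qquad q(L)=L(L-1)(L+n-1).$$
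To justify this for polynomial $f$, cut off the vector field $fe_n$ at a large radius. The left side converges by Lemma 1(a). The right side converges because the cutoffs of $\zeta$ converge in $H^2(\partial B)$.

**A series.** Write $f$ as a sum of terms $Y(x)D^j$, with $Y$ in an orthogonal basis of homogeneous harmonic polynomials. Different $Y$ do not interact, so fix $Y$, of degree $\ell$.

Let $z=1-2/D$ be the height function on $\partial B$, and put $\omega_L=L(L+n-2)$. The orthonormal spherical harmonics $\phi_L$ of type $Y$, $L\ge\ell$, are given by the Gegenbauer polynomials $C^{\ell+m}_{L-\ell}(z)$. They satisfy [Sz, §4.7]
$$z\phi_L=\alpha_L\phi_{L+1}+\alpha_{L-1}\phi_{L-1},\qquad\alpha_L^2=\frac{(L-\ell+1)(L+\ell+n-2)}{(2L+n-2)(2L+n)} .$$
The map $f\mapsto\dot f$ becomes
$$\zeta\mapsto\nabla z\cdot\nabla\zeta+z\zeta=\tfrac12\big[\Delta(z\zeta)-z\Delta\zeta+(n+1)z\zeta\big].$$
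It sends $\phi_L$ to $(1-L)\alpha_L\phi_{L+1}+(L+n-1)\alpha_{L-1}\phi_{L-1}$. So for $\zeta=\sum\zeta_L\phi_L$,
$$\langle H,\dot H\rangle=(n-2)\sum_LL(L-1)(L+n)\,\alpha_L\,\zeta_L\zeta_{L+1}.$$

The terms $YD^j$ with $\ell+j\le1$ affect only $L\le1$ and drop out. They span $\{1,x_i,|x|^2\}$, and this span does not contain $f$. For the other terms, $\zeta$ is a multiple of $\phi_\ell(1-z)^{1-\ell-j}$. Rodrigues' formula gives, up to a constant independent of $L$,
$$\zeta_L=\Big(\frac{(2L+n-2)(L+\ell+n-3)!}{(L-\ell)!}\Big)^{1/2}\frac{(L+j-2)!}{(L+n-j-1)!}.$$
Raising $j$ by one multiplies this by $(L+j-1)(L+n-j-1)=\omega_L+\text{const}$.

Now take the lowest exponent $j=\max(0,2-\ell)$. Up to a positive factor, we obtain
$$\langle H,\dot H\rangle=\sum_{L\ge\max(2,\ell)}w_L\,P(\omega_L)P(\omega_{L+1}), \tag{13}$$
$$w_L=L(L-1)(L+n)\,\frac{(L+\ell+n-2)!\,(L+j-2)!\,(L+j-1)!}{(L-\ell)!\,(L+n-j-1)!\,(L+n-j)!}.$$
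The polynomial $P$ is nonzero for at least one $Y$. By the bound on $\deg f$, it has degree at most one, except that it may be quadratic when $(n,\ell)=(22,2)$.

**Degree at most one.** Since $\ell+j\ge2$ and $n\le22$,
$$\frac{w_{L+1}}{w_L}\ge\frac{L(L+1)}{(L-1)(L+n)}\ge\frac29 .$$
At most one term of (13) is negative, and the late terms are positive. Suppose the $L$-th term is negative. Scale $P$ so that $P(\omega_L)=s-1$ and $P(\omega_{L+1})=s$, with $0<s<1$. The gaps between the $\omega_L$ increase, so this term and the next two add up to at least
$$w_L\big[s(s-1)+\tfrac29s(s+1)+\tfrac4{81}(s+1)(s+2)\big]=\tfrac{w_L}{81}(103s^2-51s+8)>0 .$$

**The case $(n,\ell)=(22,2)$.** Put $u_L=L!/(L+n-1)!$ and $\pi_k=\prod_{0\le i<k}(L+i)(L+n-1-i)$. Then
$$w_L\pi_k=u_L\big(\pi_{k+1}-(k+1)(n-k)\pi_k\big).$$
Telescoping twice gives
$$\sum_{L\ge1}u_L\pi_k=\frac{k!}{(n-1-2k)(n-2-2k)\,(n-2-k)!}.$$
So the $w$-weighted means of $\pi_1,\dots,\pi_4$ are, after rounding,
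$$55.4190,\qquad4555.407,\qquad497928.9,\qquad68800244 .$$
In the basis $1,\omega,\omega^2$, the matrix of (13) is a positive multiple of the mean of the symmetric matrix
$$\begin{pmatrix}1&\pi_1+\frac{21}2&\pi_2+2\pi_1+\frac{441}2\\ \cdot&\pi_2&\pi_3-\frac{55}2\pi_2\\ \cdot&\cdot&\pi_4-72\pi_3+684\pi_2\end{pmatrix}.$$
The Schur complement of the first entry has diagonal entries larger than $210$ and $12184000$. Its off-diagonal entry lies in $(0,50530)$. Since $210\cdot12184000>50530^2$, the matrix is positive definite.

This contradicts Proposition 2 and completes the proof of Theorem A. $\square$

## 6. Proof of Theorem B

Section 2 applies at any bubble $\tilde U$, with $Z=-m\tilde U-y\cdot\nabla\tilde U$ and any linear normalization of the correctors. We first need the sign of the form on homogeneous tensors. The choice of gauge below follows [C] and [L].

**Lemma 5.** If $0\ne H\in\mathcal J$ is homogeneous of degree less than $m$, then $\langle H,H\rangle>0$ at every bubble.

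*Proof.* Transfer $H$ to the ball, where it lies in $H^1$. Up to a positive factor, $-\langle H,H\rangle$ is the critical value in $\phi$ of the Hessian $S''[H+\phi\delta]$. This is $H^1$-continuous in $H$. It is unchanged by adding $\mathrm{Lie}_X\delta+f\delta$ with $X$ tangent to the sphere.

Minimize the $L^2$ norm of $k=H-\mathrm{Lie}_X\delta-f\delta$. By the trace-free Korn inequality and elliptic regularity, a minimizer exists, $X$ is smooth away from the pole, and $H\mapsto k$ is bounded in $H^1$. By approximation we may compute as if $k$ were smooth.

We have $\operatorname{tr}k=0$ and $\operatorname{div}k=0$, and $k\nu=\varkappa\nu$ on $\partial B$ for a function $\varkappa$. It follows that $\partial_\nu k_{\nu\nu}=-n\varkappa$. The variations in the direction $k$ are
$$\mathrm{Ric}'=-\tfrac12\Delta k,\qquad\mathrm{II}'=k^T+\tfrac12(\nabla_\nu k)^T-\tfrac12\varkappa\,\delta^T,\qquad\mathsf H'=\tfrac12\varkappa .$$
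Differentiating (3) gives
$$S''[k]=-\tfrac12\int_B|\nabla k|^2-\tfrac{n+2}2\int_{\partial B}\varkappa^2 .$$
The mixed term with $\phi\delta$ is a multiple of $\int_{\partial B}\varkappa\phi$, and $\int_{\partial B}\varkappa=\int_B\operatorname{div}(ky)=0$. The only negative eigenspace of $\Lambda-1$ consists of constants. So the critical value in $\phi$ is at most $S''[k]$.

Hence $\langle H,H\rangle>0$ unless $k=0$. If $k=0$, Taylor expansion at $0$ and the uniqueness in Lemma 3 give $H=0$. $\square$

### 6.1 Cylindrical variables

Take coordinates with $g(0)=\delta$. Put $V(s,\theta)=e^{-ms}u(e^{-s}\theta)$, and let $\bar V(s)$ be its mean over the hemisphere. Since $V\le C$, Harnack and Schauder estimates give $V\asymp\bar V$ and $|\nabla^jV|\le C_j\bar V$. Up to errors $O(e^{-s}\bar V)$, the function $V$ solves
$$V_{ss}+\Delta_\theta V-m^2V=0,\qquad\partial_\nu V=(n-2)V^p. \tag{14}$$
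Integrating over the hemisphere gives
$$\bar V''=\big(m^2+O(\bar V^{1/m}+e^{-s})\big)\bar V. \tag{15}$$
The Hamiltonian
$$\mathcal H=\tfrac12\int_{S_+^{n-1}}(V_s^2-|\nabla_\theta V|^2-m^2V^2)+\tfrac{n-2}{p+1}\int_{\partial S_+^{n-1}}V^{p+1}$$
has derivative $O(e^{-s})$. So $\mathcal H=E+O(e^{-s})$ for some constant $E$.

We use the following facts about the exact flat problem (14), from [CJSX] and [JLX, Theorems 1.1, 1.3, 2.1].

- **(F1)** A bounded positive solution on the whole cylinder is either a bubble, with Hamiltonian $0$, or a translate of the Fowler profile $v_E$ with Hamiltonian $E\in[E_c,0)$. The profile $v_{E_c}$ is independent of $s$. The others are nonconstant, periodic, and smooth in $E$.
- **(F2)** For $E>E_c$, the Jacobi fields of $v_E$ with at most linear growth are spanned by $\partial_sv_E$ and $\partial_Ev_E$. For $E=E_c$ they are $\phi_c(\theta)(a\cos\kappa s+b\sin\kappa s)$, with fixed $\phi_c>0$ and $\kappa>0$.

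### 6.2 The lower bound

If $\bar V\to0$, then (15) gives $u=O(r^{-\eta})$ for every $\eta>0$. Standard regularity theory then removes the singularity.

It remains to exclude $\liminf\bar V=0<\limsup\bar V$. By Lemma 3 we may assume that the Taylor terms of $g-\delta$ of degree at most $m/2$ lie in $\mathcal J$.

Since $|\mathcal H|\le C\bar V^2$, we have $E=0$. By (F1), every nonzero limit of translates of $V$ is a bubble. The mean of a bubble tends to $0$ at both ends, and its only critical point is a nondegenerate maximum. By (15), $\bar V$ is strictly convex where it is small. So the local maxima of $\bar V$ form a sequence $s_j$ with $s_{j+1}-s_j\to\infty$, and $\bar V$ is uniformly small far from these points.

By (15) again, $\bar V$ decays exponentially away from the $s_j$. The error coefficient in (15) therefore has small integral over $[s_j+K,s_{j+1}-K]$ for a large fixed $K$. Comparison with the constant-coefficient equation gives
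$$V\asymp e^{-m(s-s_j)}+e^{-m(s_{j+1}-s)}\qquad(s_j\le s\le s_{j+1}). \tag{16}$$

Put $\lambda_j=e^{-m(s_{j+1}-s_j)}$. Around the midpoint of this interval, $V/\sqrt{\lambda_j}$ subconverges to a positive solution of the linear Neumann problem. By Bôcher's theorem and (16), the limit is $c_1e^{ms}+c_2e^{-ms}$ with $c_1,c_2>0$. So $|\mathcal H|\ge c\lambda_j$ at the midpoint, and hence $\lambda_j\le Ce^{-s_j}$.

Since $s_j/j\to\infty$, the $\lambda_j$ decay faster than any geometric sequence. Thus, along a subsequence,
$$\lambda_j=o(\lambda_{j-1}). \tag{17}$$

Rescale $u$ about $0$ by $\varepsilon=e^{-s_j}$. The rescaled solutions $v$ subconverge, away from $0$, to a bubble $\tilde U$. Put $r_1=\lambda_j^{1/(n-2)}$ and $r_2=\lambda_{j-1}^{-1/m}$. By (16), $v\le C$ for $r_1\le r\le1$, and $v\ge c\lambda_{j-1}$ on $r=r_2$. Also $\varepsilon r_2\to0$, so $\varepsilon^m=o(\lambda_{j-1})$.

By the implicit function theorem, choose bubbles $U_j\to\tilde U$ such that $v-U_j$ is orthogonal in $L^2(\{1<r<2\})$ to the kernel at $U_j$. Normalize the correctors by the same orthogonality. With $H_j$ as in §3, put
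$$w=v-U_j-\psi_{H_j},\qquad M=|H_j|^2+\lambda_{j-1}+\sup_{1/R_0\le r\le R_0}|w| .$$
Steps 1 and 2 of §3, with outer radius $r_2$, give
$$w\ge c\lambda_{j-1}-CMr^{-1/2}\qquad\text{for }R_0\le r\le r_2.$$

On $r_1\le r\le1/R_0$, the function $w$ is bounded and solves a Robin problem with bounded coefficients and data $O(M)$. For small $\beta_0$ and large $R_0$, both $\Phi$ and $r^{2-n}+r^{3-n}\Phi$ are strict supersolutions there. Hence
$$|w|\le C\lambda_jr^{2-n}+CMr^{-1/2}.$$
By (17), $\lambda_j=o(M)$. So the limit $w_\infty$ of $w/M$ is $O(r^{-1/2})$ at $0$, and it extends smoothly across $0$.

Step 3 now applies, with $e=\lim\lambda_{j-1}/M$ and with the orthogonality in place of the conditions at $0$. It yields $H=\lim H_j/\sqrt M\ne0$, of degree at most $m/2$, with $\langle H,\dot H\rangle\le0$ at $\tilde U$.

The $H_j$ are dilates of one fixed polynomial. So $H$ is a multiple of its lowest nonzero term, and is a homogeneous element of $\mathcal J$. Then $\dot H=(\deg H)H$, which contradicts Lemma 5. This proves the lower bound.

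### 6.3 Asymptotics

This last step is the usual Jacobi-field argument [KMPS, JLX, L]. Work in Fermi coordinates, with $c\le V\le C$. By (F1), every limit of translates of $V$ is a translate of $v_E$.

Let $T$ be the least period of $v_E$, with $T=1$ if $E=E_c$. Let $d(s)$ be the $C^1([-T,T]\times S_+^{n-1})$ distance from $V(s+\cdot)$ to the set of translates of $v_E$. Then $d\to0$, and we restrict to a half-line on which $d\le1$. If $E>E_c$ and $|s-s'|\le T$, the two windows share a full period. So the phases of the best approximations to $V$ on them differ by $O(d(s)+d(s'))$.

Suppose that $d$ does not decay exponentially. Choose $s_j'\ge j^2$ with $d(s'_j)\ge e^{-s_j'/j^2}$, and let $s_j$ maximize $d(s)e^{-|s-s_j'|/j}$. Then $|s_j-s_j'|\le s_j'/j$. With $d_j=d(s_j)$ we get
$$e^{-s_j}=o(d_j^2),\qquad d(s_j+s)\le e^{|s|/j}d_j .$$
Let $v_j$ be a translate of $v_E$ nearest to $V(s_j+\cdot)$. By the phase comparison, $(V(s_j+\cdot)-v_j)/d_j$ is $O(1+|s|)$ for $|s|\le j$. It subconverges smoothly to a nonzero Jacobi field $\Psi$ of at most linear growth. We now use (F2) and $\mathcal H(s_j)=E+o(d_j^2)$.

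- If $E>E_c$, the first-order expansion of $\mathcal H$ shows that $\Psi$ has no $\partial_Ev_E$ component. Translating $v_j$ by a multiple of $d_j$ then gives $d(s_j)=o(d_j)$, a contradiction.
- If $E=E_c$, the first variation of $\mathcal H$ vanishes. The second-order expansion gives $\int(\Psi_s^2+\kappa^2\Psi^2)=0$ at $s=0$. So $\Psi=0$, again a contradiction.

Thus $d(s)\le Ce^{-\beta s}$ for some $\beta\in(0,1)$. The phase increments are then summable, so $V-v_E(\cdot+s_\infty)=O(e^{-\beta s})$ for some $s_\infty$. Schauder estimates give the same rate for derivatives. Distinct Fowler solutions are not asymptotic to one another, so the limit is unique. This proves Theorem B. $\square$

## References

- [B] F. G. Bogo, *Delaunay asymptotics for the singular Escobar–Yamabe equation*, arXiv:2611.12842.
- [C] S.-Y. S. Chen, *Conformal deformation to scalar flat metrics with constant mean curvature on the boundary in higher dimensions*, arXiv:0912.1302.
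- [CJSX] L. Caffarelli, T. Jin, Y. Sire, J. Xiong, *Local analysis of solutions of fractional semi-linear elliptic equations with isolated singularities*, Arch. Ration. Mech. Anal. 213 (2014).
- [GKMW] L. Gong, S. Kim, M. Musso, J. Wei, *On critical dimensions for compactness in the boundary Yamabe problem, II*, arXiv:2610.10485.
- [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer.
- [HJWXZ] Z.-C. Han, Q. Jiang, H.-Y. Wang, J. Xiong, L. Zhang, *Isolated singularities of solutions to the Yamabe equation in higher dimensions I*, arXiv:2609.28323.
- [JLX] T. Jin, Y. Liao, J. Xiong, *Classification and asymptotics for the boundary Yamabe equation with an isolated singularity*, arXiv:2611.07636.
- [KMPS] N. Korevaar, R. Mazzeo, F. Pacard, R. Schoen, *Refined asymptotics for constant scalar curvature metrics with isolated singularities*, Invent. Math. 135 (1999).
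- [KMS] M. Khuri, F. Marques, R. Schoen, *A compactness theorem for the Yamabe problem*, J. Differential Geom. 81 (2009).
- [L], [L2] Y. Liao, *Isolated singularities of solutions to the Yamabe equation with boundary in higher dimensions I, II*, arXiv:2611.20647 and arXiv:2611.22818.
- [Li] G. Lieberman, *Oblique Derivative Problems for Elliptic Equations*, World Scientific, 2013.
- [LM] Y. Liao, Y. Ma, *Isolated singularities of solutions to the Yamabe equation with boundary in dimension 3 and 4*, arXiv:2607.16650.
- [LZ] Y. Y. Li, M. Zhu, *Uniqueness theorems through the method of moving spheres*, Duke Math. J. 80 (1995).
- [Sz] G. Szegő, *Orthogonal Polynomials*, American Mathematical Society.
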